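\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{corollary}[thrm]{Corollary}
\newtheorem{question}[thrm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\overline{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Cl}{Cl}

\title{Graded Ehrhart Theory of Permutohedra and Moduli of Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crowley and Partida proved that unimodular zonotopes have finitely generated, Cohen--Macaulay harmonic algebras. We study what happens when one such zonotope, the regular permutohedron, is deformed. The top-degree part of the harmonic algebra of a generalized permutohedron is a section ring on $\M_{0,n}$, and every section ring arises this way. We prove that every section ring on $\M_{0,k}$ is a retract of the section ring of an $S_n$-invariant divisor on $\M_{0,n}$ once $n\geq 2^k+3$. It follows that the harmonic algebra of any lattice polytope is a quotient of that of a permutohedron, and also of that of a matroid base polytope. Geometrically, we deduce that $\M_{0,n}/S_n$ is not a Mori dream space for $n\geq 131$, settling a problem that goes back to Hu and Keel (2000). The same holds for the Kontsevich spaces $\M_{0,0}(\PP^r,d)$ with $d\geq 131$, which answers a question of Chen and Coskun (2011).
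\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the graded Ehrhart theory of permutohedra and its relation to the birational geometry of moduli spaces. For a lattice polytope $P$, Reiner and Rhoades \cite{RR} use orbit harmonics to refine the number of lattice points of $mP$ to a polynomial $i_P(m;q)$. The generating function $E_P(t,q)=\sum_m i_P(m;q)t^m$ is the Hilbert series of a bigraded ring $\HH_P$, the \emph{harmonic algebra}. They conjectured that $\HH_P$ is finitely generated and Cohen--Macaulay, with a canonical module that records interior lattice points \cite[Conjecture 5.5]{RR}.

Cavey \cite{Cav} found lattice triangles for which finite generation fails. The polytopes of algebraic combinatorics have behaved much better. Crowley and Partida \cite{CP} proved the conjecture for unimodular zonotopes by identifying $\HH_P$ with a coordinate ring of an arrangement Schubert variety. Libman and Miller \cite{LM} proved finite generation for hypersimplices, and Konoike, Miyashita and Tani \cite{KMT} study alcoved polytopes. The graphical zonotope of a complete graph and the hypersimplices are both \emph{permutohedra}, that is, convex hulls $\Perm(\lambda)$ of the $S_n$-orbit of a vector $\lambda\in\Z^n$. So it is natural to hope that this symmetry is enough for finite generation.

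There is a parallel hope in algebraic geometry. Hu and Keel \cite{HK} asked whether the moduli space $\M_{0,n}$ of stable rational curves is a Mori dream space, and they singled out its quotient $\M_{0,n}/S_n$. Castravet and Tevelev \cite{CT} answered the first question negatively. The quotient, whose effective cone is simplicial \cite{KM}, was still expected to be a Mori dream space \cite{Moo}.

We show that both hopes fail, and for the same reason. Our results fall into three groups, described below. Section~\ref{sec:example} works through small cases and Section~\ref{sec:background} collects background. Section~\ref{sec:dictionary} relates harmonic algebras to $\M_{0,n}$. Section~\ref{sec:symmetric} contains the main construction and its consequences. Section~\ref{sec:simplices} proves a positive result, and Section~\ref{sec:questions} lists what remains open.

\subsection{Enumerative Results}

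Let $n\geq 3$. Call $\nu:2^{[n]}\to\Z$ \emph{normalized} if $\nu(T)=0$ whenever $|T|\leq 1$. Such a function defines a divisor class
\[
D_\nu=\nu([n])\,\psi_{n+1}-\sum_{\substack{T\subseteq[n]\\ 2\leq |T|\leq n-1}}\nu(T)\,\Delta_T
\]
on $\M_{0,n+1}$. If $\nu$ is supermodular, it also defines a generalized permutohedron $P(\nu)\subseteq\R^n$. See Section~\ref{sec:background} for the notation.

\begin{prop}\label{prop:top}
Let $\nu$ be normalized and supermodular, and put $r=\nu([n])$. Then $i_{P(\nu)}(m;q)$ has degree at most $mr$, and its coefficient of $q^{mr}$ is $h^0(\M_{0,n+1},mD_\nu)$. Every divisor class on $\M_{0,n+1}$ equals $D_\nu$ for such a $\nu$.
\end{prop}

The second assertion holds because the graphical zonotope of the complete graph corresponds to the trivial class. Adding a large multiple of it makes any function supermodular without changing the divisor.

\subsection{Algebraic Results}

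Put $\rho=(0,1,\ldots,n-1)$, so that $\Perm(\rho)$ is this zonotope. Its small symmetric deformations turn out to be as complicated as arbitrary polytopes.

\begin{thrm}\label{thrm:universal}
Let $Q$ be a lattice polytope.
\begin{enumerate}
\item For every sufficiently large $n$ there is a vector $\mu\in\Z^n$ such that $\HH_Q$ is a quotient of $\HH_{\Perm(K\rho+\mu)}$ for all sufficiently large integers $K$.
\item The algebra $\HH_Q$ is a quotient of the harmonic algebra of a matroid base polytope.
\end{enumerate}
In both cases the surjection preserves the $t$-degree.
\end{thrm}

Taking $Q$ to be one of Cavey's triangles gives the following.

\begin{corollary}\label{cor:fail}
The finite generation conjecture of Reiner and Rhoades fails for matroid base polytopes. It also fails for smooth permutohedra of every sufficiently large dimension. After rescaling, these permutohedra can be taken arbitrarily close to the unimodular zonotope $\Perm(\rho)$.
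\end{corollary}

There are also directions in which the theorem of Crowley and Partida survives. For $I\subseteq[n]$, let $\Sigma_I=\operatorname{conv}(e_i:i\in I)$.

\begin{thrm}\label{thrm:simplices}
If $P=\Sigma_{I_1}+\cdots+\Sigma_{I_s}$, then $\HH_P$ is a normal Cohen--Macaulay domain generated in $t$-degree one, and Conjecture 5.5 of \cite{RR} holds for $P$.
\end{thrm}

This class contains the associahedra and all other nestohedra. It also contains $\Perm(\lambda)$ whenever $\lambda_i=\sum_{j=2}^n y_j\binom{i-1}{j-1}$ with $y_j\in\Z_{\geq0}$. These $\lambda$ span a cone of full dimension modulo translation, and $\rho$ spans one of its extreme rays. Our proof follows the use of Brion's theorem in \cite{CP}.

\subsection{Geometric Results}

Write $R(X,D)=\bigoplus_{m\geq0}H^0(X,mD)$. A graded algebra $S$ is a \emph{retract} of $R$ if there are graded homomorphisms $S\to R\to S$ whose composition is the identity. Theorem~\ref{thrm:universal} rests on the following result.

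\begin{thrm}\label{thrm:retract}
Let $k\geq4$ and $n\geq 2^k+3$. For every divisor $D$ on $\M_{0,k}$ there is an $S_n$-invariant integer combination $\widetilde D$ of boundary divisors on $\M_{0,n}$ such that $R(\M_{0,k},D)$ is a retract of $R(\M_{0,n},\widetilde D)$.
\end{thrm}

The closest earlier result is due to Fedorchuk and Mellit \cite{FM}. They attach tails of carefully chosen sizes to show that every F-nef class on $\M_{0,k}$ is the pullback of a symmetric F-nef class. We borrow this use of attaching maps. Their theorem is numerical, whereas we need to extend all sections of all multiples of $D$. We do so with an effective divisor whose class is symmetric and whose support is exactly the part of the boundary that misses the attached curves.

\begin{thrm}\label{thrm:quotient}
Let $n\geq131$ and let $W$ be any subgroup of $S_n$. Then $\M_{0,n}/W$ is not a Mori dream space. In particular, $\M_{0,n}/S_n$ is not a Mori dream space, and neither is the moduli space of stable hyperelliptic curves of genus $g\geq65$.
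\end{thrm}

The quotient $\M_{0,n}/S_n$ is a Mori dream space for $n\leq7$ \cite{Moo}. The general case is recorded as a long-standing problem in \cite[Remark 7.8]{BM}.

Chen and Coskun \cite[Question 3.21]{CC} asked whether the Kontsevich space $\M_{0,0}(\PP^d,d)$ is a Mori dream space. Massarenti \cite{Mas} recently proved that $\M_{0,0}(\PP^r,4)$ is one for every $r$.

\begin{thrm}\label{thrm:kontsevich}
For all $r\geq1$ and $d\geq131$, the space $\M_{0,0}(\PP^r,d)$ is not a Mori dream space.
\end{thrm}

The number $131=2^7+3$ comes from Braun's recent preprint \cite{Bra} on $\M_{0,7}$. The published results on $\M_{0,10}$ \cite{HKL,CLTU} give both theorems with $1027$ in place of $131$, and with $g\geq513$.

\section{Illustration of results}\label{sec:example}

We start with $n=3$, where $\M_{0,4}=\PP^1$ and each of $\psi_4,\Delta_{12},\Delta_{13},\Delta_{23}$ has degree one. The hexagon $\Perm(0,a,b)$ has $\nu(T)=a$ for $|T|=2$ and $\nu([3])=a+b$. Its divisor therefore has degree $b-2a$. Put
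\[
\delta=(x_1-x_2)(x_1-x_3)(x_2-x_3).
\]

The zonotope $\Perm(0,1,2)$ is the hexagon of \cite[Section 2]{CP}, with $i(1;q)=1+2q+3q^2+q^3$. Its divisor is trivial, and the top-degree harmonic polynomials of its $m$th dilate are the multiples of $\delta^m$.

Now take $\Perm(0,K,2K+1)$. Its divisor has degree one. The top-degree harmonic polynomials of its $m$th dilate are the products $\delta^{Km}g$, where $g$ is a form of degree $m$ in $x_1-x_2$ and $x_2-x_3$. For $K=1$ there are twelve lattice points, and
\[
i(1;q)=1+2q+3q^2+4q^3+2q^4.
\]
As $K$ grows, the rescaled hexagon converges to the zonotope, but its top-degree algebra remains the coordinate ring of $\PP^1$. Thus the top degree sees only the perturbation.

For $n=4$, the truncated tetrahedron $\Perm(0,0,1,2)$ gives $3\psi_5-\sum_{|T|=3}\Delta_T$. This is the anticanonical class of the quintic del Pezzo surface $\M_{0,5}$. Hence the leading coefficient of $i(m;q)$ is $1+5\binom{m+1}{2}$. There are sixteen lattice points, and $i(1;q)=1+3q+6q^2+6q^3$.

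Finally, consider Theorem~\ref{thrm:retract} for $k=4$ and $n=19$. Attach fixed tails with $2$, $3$, $4$ and $10$ markings to a varying four-pointed curve. This embeds $\M_{0,4}$ in $\M_{0,19}$. At the boundary points $\Delta_{12},\Delta_{13},\Delta_{23}$, the new node splits off $5$, $6$ and $7$ markings, respectively. A symmetric divisor can tell these three points apart, because it can count markings.

\section{Background}\label{sec:background}

We work over $\C$ and write $\one=(1,\ldots,1)$.

\subsection{Graded Ehrhart theory}

Let $P\subseteq\R^n$ be a lattice polytope. The top-degree forms of the polynomials vanishing on $P\cap\Z^n$ generate a homogeneous ideal. Its Macaulay inverse system is the \emph{harmonic space} $V_P\subseteq\C[x_1,\ldots,x_n]$, a graded space of dimension $|P\cap\Z^n|$. The Hilbert series of $V_{mP}$ is $i_P(m;q)$, and $\HH_P=\bigoplus_{m\geq0}V_{mP}$. We call $m$ the $t$-degree.

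Let $F_{m,j}(P)$ be the space of Laurent polynomials with exponents in $mP$ that vanish to order at least $j$ at $\one$.

\begin{thrm}[{\cite[Theorem 1.2 and Corollary 1.5]{Cav}}]\label{thrm:cavey}
Sending $f\in F_{m,j}(P)$ to the degree $j$ part of $f(\one+x)$ induces an isomorphism of bigraded algebras
\[
\bigoplus_{m,j\geq0}F_{m,j}(P)/F_{m,j+1}(P)\cong\HH_P.
\]
There are lattice triangles $P$ for which $\HH_P$ is not finitely generated.
\end{thrm}

\subsection{Generalized permutohedra}\label{subsec:perm}

A normalized function $\nu$ is \emph{supermodular} if
\[
\nu(T\cup\{i,j\})-\nu(T\cup\{i\})-\nu(T\cup\{j\})+\nu(T)\geq0
\]
for all $T$ and all distinct $i,j\notin T$. In that case $\nu\geq0$, and
\[
P(\nu)=\Big\{a\in\R^n:\ \sum_{i\in T}a_i\geq\nu(T)\text{ for all }T,\quad \sum_{i=1}^na_i=\nu([n])\Big\}
\]
is a lattice polytope in $\R^n_{\geq0}$. Up to translation, these are all the lattice generalized permutohedra. We refer to \cite{Pos} for their basic properties.

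If $0=\lambda_1\leq\cdots\leq\lambda_n$ and $\nu(T)=\lambda_1+\cdots+\lambda_{|T|}$, then $P(\nu)=\Perm(\lambda)$. This polytope is smooth when the $\lambda_i$ are distinct. The zonotope $\Perm(\rho)$ corresponds to $\kappa(T)=\binom{|T|}{2}$, for which every second difference above equals $1$.

\subsection{Mori dream spaces}

Let $X$ be a normal variety and let $\Gamma$ be a finitely generated group of Weil divisors on $X$. We view sections as rational functions and put $R(X,\Gamma)=\bigoplus_{D\in\Gamma}H^0(X,D)$.

Suppose that $X$ is projective and $\Q$-factorial, with finitely generated class group. Then $X$ is a \emph{Mori dream space} if and only if $R(X,\Gamma)$ is finitely generated for some $\Gamma$ spanning $\Cl(X)_\Q$. In that case $R(X,\Gamma)$ is finitely generated for every $\Gamma$. See \cite[Proposition 2.9]{HK} and \cite[Section 2]{Cas}. We will use two standard facts.

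\begin{lemma}\label{lem:standard}
Let $X$ be a normal projective variety.
\begin{enumerate}
\item Suppose that $R(X,\Gamma)$ is finitely generated and that every divisor in $\Gamma'$ is linearly equivalent to one in $\Gamma$. Then $R(X,\Gamma')$ is finitely generated.
\item Let $p:X\to X/W$ be the quotient by a finite group, and let $\Gamma$ consist of Cartier divisors on $X/W$. If $R(X/W,\Gamma)$ is finitely generated, then so is $R(X,p^*\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choosing linear equivalences on a basis of $\Gamma'$ gives a homomorphism $\phi:\Gamma'\to\Gamma$ and an isomorphism $R(X,\Gamma')\cong\bigoplus_{u\in\Gamma'}H^0(X,\phi(u))$. This is the degree zero part of $R(X,\Gamma)\otimes\C[\Gamma']$, where $u$ has degree $-\phi(u)$. It is a ring of torus invariants, so it is finitely generated.

(2) The domain $R=R(X,p^*\Gamma)$ is integral over $R^W=R(X/W,\Gamma)$, and the extension of fraction fields is finite. By finiteness of integral closure, $R$ is a finite $R^W$-module.
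\end{proof}

\subsection{Moduli of stable rational curves}\label{subsec:moduli}

For $S\subseteq[n]$ with $2\leq|S|\leq n-2$, the boundary divisor $\Delta_S=\Delta_{[n]\setminus S}$ of $\M_{0,n}$ parametrizes curves with a node separating $S$ from its complement. Sums over boundary divisors count each divisor once. For $2\leq i\leq n/2$, let $B_i=\sum_{|S|=i}\Delta_S$, and let $\Gamma_n^{\mathrm{sym}}$ be the group generated by the $B_i$.

The following facts are standard \cite{Kee}; see also \cite[Section 2]{FM}. The boundary divisors generate the Picard group. The cotangent classes satisfy
\begin{equation}\label{eq:keel}
\psi_a+\psi_b\sim\sum_{a\in S,\ b\notin S}\Delta_S\qquad(a\neq b).
\end{equation}
If $\pi$ forgets some markings, then $\pi^*\Delta_T$ is the sum of those $\Delta_S$ whose partition restricts to the partition defining $\Delta_T$.

We use two birational models. First, by Kapranov \cite{Kap}, $\M_{0,n+1}$ is the iterated blowup of $\PP(\C^n/\C\one)$ along the subspaces
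\[
L_T=\{x: x_i=x_j\text{ for all }i,j\in T\},\qquad T\subseteq[n],\quad 2\leq|T|\leq n-1,
\]
in order of increasing dimension. The hyperplane class pulls back to $\psi_{n+1}$. The order of a form along $\Delta_T$ is its multiplicity along $L_T$.

Second, let $X_N$ be the permutohedral toric variety. Its torus is $(\C^*)^N/\C^*$, and its rays are spanned by the vectors $\sum_{i\in S}e_i$ for $\emptyset\neq S\subsetneq[N]$. There is a birational morphism from $\M_{0,N+2}$ to the blowup $\Bl_\one X_N$ of the identity point \cite[Theorem 1.1]{CT}.

\begin{thrm}\label{thrm:input}
The space $\M_{0,10}$ is not a Mori dream space \textup{\cite{HKL,CLTU}}. Neither is $\M_{0,7}$ \textup{\cite[Theorem 1]{Bra}}.
\end{thrm}

\section{Harmonic algebras and moduli of rational curves}\label{sec:dictionary}

\subsection{The top-degree algebra}

Call a polynomial $f$ \emph{translation invariant} if $f(x+c\one)=f(x)$ for all $c\in\C$.

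\begin{lemma}\label{lem:top}
Let $P\subseteq\R^n_{\geq0}$ be a lattice polytope on which the coordinates sum to $r$. Then $(\HH_P)_{m,j}=0$ for $j>mr$, and $(\HH_P)_{m,mr}$ is the space of translation invariant polynomials with exponents in $mP$. The algebra
\[
\HH_P^{\mathrm{top}}=\bigoplus_{m\geq0}(\HH_P)_{m,mr}
\]
is a retract of $\HH_P$.
\end{lemma}

\begin{proof}
A nonzero $f$ with exponents in $mP$ is a form of degree $mr$, and $f(\one+x)$ equals $f(x)$ plus terms of lower degree. Hence $F_{m,mr+1}(P)=0$, and $f\in F_{m,mr}(P)$ if and only if $f(\one+x)=f(x)$. Iterating this equality gives $f(x+c\one)=f(x)$ for all integers $c$, and so for all $c\in\C$. Theorem~\ref{thrm:cavey} now gives the first two claims. The pieces with $j<mr$ span an ideal complementary to $\HH_P^{\mathrm{top}}$, which gives the third.
\end{proof}

\begin{prop}\label{prop:dictionary}
If $\nu$ is normalized and supermodular, then $\HH^{\mathrm{top}}_{P(\nu)}\cong R(\M_{0,n+1},D_\nu)$ as graded algebras. Moreover, $D_\kappa\sim0$.
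\end{prop}

\begin{proof}
By Kapranov's description, the sections of $mD_\nu$ are the translation invariant forms $f$ of degree $m\nu([n])$ with multiplicity at least $m\nu(T)$ along each $L_T$. We have
\[
L_T=\{x:x_i=0\text{ for all }i\in T\}+\C\one.
\]
Since $f$ is translation invariant, its multiplicity along $L_T$ equals its multiplicity along this coordinate subspace. The latter is the minimum of $\sum_{i\in T}a_i$ over the exponents $a$ of $f$. So the conditions on $f$ say exactly that its exponents lie in $mP(\nu)$, and Lemma~\ref{lem:top} applies.

The section $x_i-x_j$ of $\psi_{n+1}$ has divisor $\sum_{T\supseteq\{i,j\}}\Delta_T$. Summing over all pairs $i<j$ gives $D_\kappa\sim0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
Only the last sentence remains to be proved. The boundary divisors generate the Picard group, so every class is $D_\nu$ for some normalized $\nu$. For $K\gg0$ the function $\nu+K\kappa$ is supermodular, and it defines the same class.
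\end{proof}

\begin{remark}
Doran, Giansiracusa and Jensen \cite{DGJ} describe the Cox ring of $\M_{0,n}$ by translation invariant polynomials. Proposition~\ref{prop:dictionary} is also related to the theorem of Castravet and Tevelev \cite{CT} that $\Bl_\one X_n$ is a small modification of a $\PP^1$-bundle over $\M_{0,n+1}$.
\end{remark}

\subsection{Arbitrary polytopes}

We next go in the other direction. The first step of the following proof adapts the universality of permutohedral varieties from \cite{CT} and \cite[Theorem 9.1]{CLTU}.

\begin{prop}\label{prop:arbitrary}
For every lattice polytope $Q$ there are an integer $k\geq4$, a divisor $D$ on $\M_{0,k}$, and a surjection of graded algebras $R(\M_{0,k},D)\to\HH_Q$, where $\HH_Q$ is graded by $t$-degree.
\end{prop}

\begin{proof}
We first show that $\bigoplus_mF_{m,cm}(Q')$ is a section ring on some $\M_{0,k}$, for any lattice polytope $Q'\subseteq\R^d$ with $d\geq1$ and any integer $c\geq0$.

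Choose $\ell\geq2$ so that $Q'$ is cut out by inequalities whose normal vectors lie in $[-\ell,\ell]^d\cap\Z^d$. Let $v_1,\ldots,v_N$ be a list containing each of $\pm e_1,\ldots,\pm e_d$ exactly $\ell$ times. For $\emptyset\neq S\subsetneq[N]$, put
\[
v_S=\sum_{i\in S}v_i,\qquad b_S=\min_{u\in Q'}\langle u,v_S\rangle.
\]
Let $H$ be the torus-invariant divisor on $X_N$ with coefficient $-b_S$ along the ray indexed by $S$. The sections of $mH$ are spanned by the monomials $x^a$ with $\sum_ia_i=0$ and $\sum_{i\in S}a_i\geq mb_S$ for all $S$.

If $v_i=-v_j$, the inequalities for $\{i,j\}$ and its complement force $a_i+a_j=0$. Hence $a=(\langle u,v_i\rangle)_i$ for a unique $u\in\Z^d$. Every nonzero vector of $[-\ell,\ell]^d\cap\Z^d$ is some $v_S$, so the inequalities hold exactly when $u\in mQ'$.

Thus the sections of $mH$ are the pullbacks of the elements of $F_{m,0}(Q')$ along a surjective homomorphism of tori. Such a pullback preserves the order of vanishing at the identity. If $E$ is the exceptional divisor of $\Bl_\one X_N$, we obtain
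\[
H^0(\Bl_\one X_N,m(H-cE))=F_{m,cm}(Q').
\]
Pulling $H-cE$ back to $\M_{0,N+2}$ does not change its section ring. This completes the first step.

Now let $c\geq1$ be at least the sum of the widths of $Q$ in the coordinate directions. Every element of $F_{m,0}(Q)$ is a monomial times a polynomial of degree at most $cm$, so $F_{m,j}(Q)=0$ for $j>cm$. Take $Q'=Q\times[0,c]$ and call the new variable $y$. Expanding in powers of $y-1$ gives
\[
F_{m,cm}(Q')=\bigoplus_{j=0}^{cm}F_{m,j}(Q)\,(y-1)^{cm-j}.
\]
So $\bigoplus_mF_{m,cm}(Q')$ is the Rees algebra $\bigoplus_{m,j\geq0}F_{m,j}(Q)$. It surjects onto $\HH_Q$ by Theorem~\ref{thrm:cavey}.
\end{proof}

\subsection{Matroid polytopes}

Let $P=P(\nu)$ with $r=\nu([n])\geq1$, and define
\[
\widehat P=\Big\{b\in[0,1]^{[n]\times[r]}:\ \Big(\sum_{l=1}^rb_{il}\Big)_{i\in[n]}\in P\Big\}.
\]
This is the base polytope of a matroid of rank $r$, namely Helgason's lift of the polymatroid $P$ \cite{Hel}.

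\begin{lemma}\label{lem:matroid}
The substitution $y_{il}\mapsto x_i$ defines a surjection $\HH^{\mathrm{top}}_{\widehat P}\to\HH^{\mathrm{top}}_P$.
\end{lemma}

\begin{proof}
The map is well defined by Lemma~\ref{lem:top}. Fix $m$. For $0\leq a\leq mr$, let $\theta_{i,a}$ be the $a$th elementary symmetric function of the list containing each of $y_{i1},\ldots,y_{ir}$ exactly $m$ times, divided by $\binom{mr}{a}$. Then $\theta_{i,a}$ is a form of degree $a$, has degree at most $m$ in each variable, and specializes to $x_i^a$. It also satisfies
\[
\sum_l\frac{\partial\theta_{i,a}}{\partial y_{il}}=a\,\theta_{i,a-1}.
\]
The linear map $x^a\mapsto\prod_i\theta_{i,a_i}$ therefore sends polynomials with exponents in $mP$ to polynomials with exponents in $m\widehat P$, and it preserves translation invariance. It is a right inverse to the substitution in degree $m$.
\end{proof}

\section{Symmetric divisors}\label{sec:symmetric}

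\subsection{Extending sections}

Fix $k\geq4$ and $n\geq2^k+3$. Partition $[n]$ into blocks $A_1,\ldots,A_k$ of sizes
\[
n_1=2,\qquad n_2=3,\qquad n_i=2^{i-1}\ \ (3\leq i\leq k-1),\qquad n_k=n-2^{k-1}-1.
\]
For $T\subseteq[k-1]$, put $A_T=\bigcup_{i\in T}A_i$ and $n_T=|A_T|$. We need three properties of these sizes.
\begin{itemize}
\item Every block has at least two elements.
\item Every $n_T$ is at most $2^{k-1}+1$, which is less than $n/2$.
\item The $n_T$ are distinct. Indeed, parity decides whether $2\in T$, and binary expansion then determines the rest of $T$.
\end{itemize}

For each $i$, fix a smooth rational curve marked by $A_i$ and one further point. Gluing these curves to the markings of a $k$-pointed curve defines a morphism
\[
\iota:\M_{0,k}\to\M_{0,n}.
\]
Let $\pi:\M_{0,n}\to\M_{0,k}$ forget all but one marking in each block. Stabilization contracts each tail to its attaching point, so $\pi\circ\iota$ is the identity.

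Call $\Delta_S$ \emph{mixed} if $S$ is not a union of blocks. Let $U\subseteq\M_{0,n}$ be the complement of the mixed divisors. Every node of a curve in the image of $\iota$ splits off a union of blocks, so this image lies in $U$. The next lemma is the key point: although $U$ is far from symmetric, it is cut out by a section of a symmetric line bundle.

\begin{lemma}\label{lem:cut}
There is an effective divisor $G$ with support exactly $\M_{0,n}\setminus U$ that is linearly equivalent to an element of $\Gamma_n^{\mathrm{sym}}$.
\end{lemma}

\begin{proof}
For $A\subseteq[n]$, summing \eqref{eq:keel} over the pairs in $A$ gives
\[
G_A:=\sum_{\Delta_S}|A\cap S|\cdot|A\setminus S|\;\Delta_S\ \sim\ (|A|-1)\sum_{a\in A}\psi_a.
\]
Let $w=(n-1)\prod_i(n_i-1)$, which is positive, and put
\[
G=\sum_{i=1}^k\frac{w}{n_i-1}\,G_{A_i}.
\]
The coefficient of $\Delta_S$ in $G$ is non-negative. It is positive exactly when $S$ splits some block. Since the blocks partition $[n]$,
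\[
G\sim w\sum_{a=1}^n\psi_a\sim\frac{w}{n-1}\,G_{[n]}=\frac{w}{n-1}\sum_{2\leq i\leq n/2}i(n-i)B_i.\qedhere
\]
\end{proof}

Let $\Gamma_k$ be the group generated by the boundary divisors of $\M_{0,k}$. We index these by the sets $T\subseteq[k-1]$ with $2\leq|T|\leq k-2$. Define a homomorphism
\[
\sigma:\Gamma_k\to\Gamma_n^{\mathrm{sym}},\qquad\sigma(\Delta_T)=B_{n_T}.
\]

\begin{lemma}\label{lem:agree}
For every $D\in\Gamma_k$, the divisors $\sigma(D)$ and $\pi^*D$ are equal on $U$.
\end{lemma}

\begin{proof}
We may take $D=\Delta_T$. The boundary divisors that meet $U$ are the $\Delta_{A_{T'}}$ with $\emptyset\neq T'\subseteq[k-1]$. Such a divisor occurs in $\pi^*\Delta_T$ exactly when $T'=T$. Because $n_T$ and $n_{T'}$ are less than $n/2$, it occurs in $B_{n_T}$ exactly when $n_{T'}=n_T$, which again means $T'=T$. In both cases the multiplicity is one.
\end{proof}

\begin{prop}\label{prop:extend}
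For $D\in\Gamma_k$ and $c\in\Z$, pulling back rational functions defines a map
\[
\iota^*:H^0(\M_{0,n},\sigma(D)+cG)\to H^0(\M_{0,k},D).
\]
For each $D$ and all sufficiently large $c$, we have $\sigma(D)+cG\geq\pi^*D$. Whenever this inequality holds, $\pi^*$ is a right inverse to $\iota^*$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:cut} and~\ref{lem:agree}, a section of $\sigma(D)+cG$ restricts to a section of $\pi^*\OO(D)$ over $U$. The image of $\iota$ lies in $U$, and $\iota^*\pi^*\OO(D)=\OO(D)$. This defines $\iota^*$. It is given by pulling back rational functions, since the image of $\iota$ is not contained in the support of $\pi^*D$.

The divisor $\sigma(D)-\pi^*D$ is supported on the mixed divisors, and $G$ has a positive coefficient along each of them. This gives the inequality for large $c$. When it holds, $\pi^*f$ is a section of $\sigma(D)+cG$ for every $f\in H^0(\M_{0,k},D)$, and $\iota^*\pi^*f=f$.
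\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:retract}]
Up to linear equivalence, $D\in\Gamma_k$. Choose $c$ with $\sigma(D)+cG\geq\pi^*D$. This inequality persists after multiplying by any $m\geq0$. Proposition~\ref{prop:extend} therefore gives graded homomorphisms
\[
R(\M_{0,k},D)\xrightarrow{\ \pi^*\ }R(\M_{0,n},\sigma(D)+cG)\xrightarrow{\ \iota^*\ }R(\M_{0,k},D)
\]
whose composition is the identity. By Lemma~\ref{lem:cut}, $\sigma(D)+cG$ is linearly equivalent to some $\widetilde D\in\Gamma_n^{\mathrm{sym}}$.
\end{proof}

\subsection{Universality of permutohedra}

\begin{proof}[Proof of Theorem~\ref{thrm:universal}]
Take $k$ and $D$ from Proposition~\ref{prop:arbitrary}, and let $n\geq2^k+2$. Theorem~\ref{thrm:retract} provides a symmetric divisor $\widetilde D$ on $\M_{0,n+1}$. For $T\subseteq[n]$ with $2\leq|T|\leq n-1$, let $-\nu(T)$ be the coefficient of $\Delta_T$ in $\widetilde D$. Put $\nu(T)=0$ for all other $T$. Then $D_\nu=\widetilde D$.

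The value $\nu(T)$ depends only on $|T|$, so $\nu(T)=\mu_1+\cdots+\mu_{|T|}$ for some $\mu\in\Z^n$ with $\mu_1=0$. For all large $K$, the vector $K\rho+\mu$ is strictly increasing, and $P=\Perm(K\rho+\mu)$ equals $P(\nu+K\kappa)$. Lemma~\ref{lem:top} and Proposition~\ref{prop:dictionary} now give
\[
\HH_P\twoheadrightarrow\HH_P^{\mathrm{top}}\cong R(\M_{0,n+1},\widetilde D)\twoheadrightarrow R(\M_{0,k},D)\twoheadrightarrow\HH_Q.
\]
This proves (1). By Lemmas~\ref{lem:top} and~\ref{lem:matroid}, $\HH_{\widehat P}$ also surjects onto $\HH_P^{\mathrm{top}}$, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fail}]
Apply Theorem~\ref{thrm:universal} to a triangle from Theorem~\ref{thrm:cavey}. An algebra with a non-finitely generated quotient is not finitely generated. The polytope $\Perm(K\rho+\mu)$ is smooth for large $K$, and $\frac1K\Perm(K\rho+\mu)$ converges to $\Perm(\rho)$.
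\end{proof}

\subsection{Symmetric quotients and Kontsevich spaces}

We now apply Proposition~\ref{prop:extend} to all divisors at once.

\begin{prop}\label{prop:cox}
Let $k\geq4$, $n\geq2^k+3$ and $W\subseteq S_n$ a subgroup. If $\M_{0,k}$ is not a Mori dream space, then there is a finitely generated group $\Gamma$ of Cartier divisors on $\M_{0,n}/W$ such that $R(\M_{0,n}/W,\Gamma)$ is not finitely generated.
\end{prop}

\begin{proof}
Let $p$ be the quotient map and put $e=|W|$. The norm of $B_i$ is a Cartier divisor on the quotient, and its pullback is $eB_i$. Let $\Gamma$ be generated by these norms, and suppose that $R(\M_{0,n}/W,\Gamma)$ is finitely generated. By Lemma~\ref{lem:standard}(2), so is $R(\M_{0,n},e\Gamma_n^{\mathrm{sym}})$.

Consider the group
\[
\Gamma'=\{\sigma(D)+cG:\ D\in e\Gamma_k,\ c\in e\Z\}.
\]
By Lemma~\ref{lem:cut} and Lemma~\ref{lem:standard}(1), $R(\M_{0,n},\Gamma')$ is finitely generated. An element of $\Gamma'$ determines $D$, as one sees by restricting to $U$. So the maps $\iota^*$ of Proposition~\ref{prop:extend} assemble into a ring homomorphism
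\[
R(\M_{0,n},\Gamma')\to R(\M_{0,k},e\Gamma_k).
\]
It is surjective, because for each $D$ we may take $c$ large. Hence the target is finitely generated. Since $e\Gamma_k$ spans $\Cl(\M_{0,k})_\Q$, this makes $\M_{0,k}$ a Mori dream space, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:quotient}]
Combine Proposition~\ref{prop:cox} for $k=7$ with Theorem~\ref{thrm:input}. The coarse moduli space of stable hyperelliptic curves of genus $g$ is $\M_{0,2g+2}/S_{2g+2}$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:cox} works over any algebraically closed field. By \cite{CLTU}, $\M_{0,10}$ fails to be a Mori dream space in every characteristic. So the same is true of $\M_{0,n}/S_n$ for $n\geq1027$.
\end{remark}

To pass to Kontsevich spaces, we need one more lemma.

\begin{lemma}\label{lem:open}
Let $X$ be a Mori dream space, $X^\circ\subseteq X$ an open subset, and $Y$ a normal projective variety. Suppose that $h:X^\circ\to Y$ is a morphism with a section $s:Y\to X^\circ$. Then $R(Y,\Gamma)$ is finitely generated for every finitely generated group $\Gamma$ of Cartier divisors on $Y$.
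\end{lemma}

\begin{proof}
Let $\widetilde\Gamma$ be generated by the closures in $X$ of the divisors in $h^*\Gamma$, together with the prime divisors contained in $X\setminus X^\circ$. Restriction $R(X,\widetilde\Gamma)\to R(X^\circ,h^*\Gamma)$ is surjective, since $\widetilde\Gamma$ allows poles of any order outside $X^\circ$. The map $s^*:R(X^\circ,h^*\Gamma)\to R(Y,\Gamma)$ is surjective, since $s^*h^*$ is the identity. So $R(Y,\Gamma)$ is a quotient of the finitely generated ring $R(X,\widetilde\Gamma)$.
\end{proof}

The two maps in the next proof were used by Coskun, Harris and Starr \cite{CHS} to study ample cones.

\begin{proof}[Proof of Theorem~\ref{thrm:kontsevich}]
Let $X$ be the coarse space $\M_{0,0}(\PP^r,d)$ and let $Y=\M_{0,d}/S_d$. Fix a hyperplane $H\subseteq\PP^r$. Let $X^\circ$ be the open set of stable maps $f:C\to\PP^r$ for which the scheme $f^{-1}(H)$ consists of $d$ distinct smooth points of $C$. Marking these points and stabilizing $C$ defines a morphism $h:X^\circ\to Y$.

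Choose a line $\ell\not\subseteq H$ and a point $o\in\ell\setminus H$. Given a stable $d$-pointed curve, glue a copy of $\ell$ along $o$ to each marking. Map each copy identically to $\ell$, and contract the original curve to $o$. The result is a stable map of degree $d$ in $X^\circ$ that does not depend on the order of the markings. We obtain a morphism $s:Y\to X^\circ$.

Each copy of $\ell$ meets $H$ once and is contracted by stabilization, so $h\circ s$ is the identity. If $X$ were a Mori dream space, Lemma~\ref{lem:open} would contradict Proposition~\ref{prop:cox} for $k=7$ and $n=d$.
\end{proof}

\section{Minkowski sums of simplices}\label{sec:simplices}

An irreducible subvariety of a product of projective spaces is \emph{multiplicity free} if each of its multidegrees is $0$ or $1$. We use three known results.
\begin{enumerate}
\item[(a)] A multiplicity free subvariety degenerates flatly to the reduced union of the Schubert varieties appearing in its class. It is normal, projectively normal and arithmetically Cohen--Macaulay under the Segre embedding. For $m\geq0$, the bundle $\OO(m,\ldots,m)$ has no higher cohomology on it \cite[Theorem 1]{Bri}.
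\item[(b)] The dimensions of the projections of an irreducible subvariety to all subproducts determine which of its multidegrees are nonzero \cite[Theorem A]{CCLMZ}.
\item[(c)] If $\HH_P$ is finitely generated and Cohen--Macaulay, then the canonical module assertion of \cite[Conjecture 5.5]{RR} holds for $P$ \cite[Theorem 1.2]{Can}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thrm:simplices}]
After translating $P$, we may assume that every $I_l$ has at least two elements. The harmonic space $V_l$ of $\Sigma_{I_l}$ is spanned by $1$ and the differences $x_i-x_j$ with $i,j\in I_l$. We compare two subvarieties of $\prod_l\PP^{|I_l|-1}$. Let $X$ be the closure of the image of $(\C^*)^n$ under $x\mapsto([x_i:i\in I_l])_l$. Let $Y$ be the closure of the image of $\C^n$ under the map given by bases of the $V_l$. Varieties like $Y$ are studied in \cite{CSW} under the name polymatroid Schubert varieties.

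Both varieties are multiplicity free. To see this, intersect either one with a general product of linear subspaces of complementary dimension. By Kleiman's transversality theorem, the intersection is finite, reduced, and contained in the image of the parametrization. Its preimage is cut out by equations of degree at most one in $x$, so it is empty or irreducible. Hence the intersection has at most one point.

For $J\subseteq[s]$, the projections of $X$ and $Y$ to the factors in $J$ both have dimension $\dim\sum_{l\in J}\Sigma_{I_l}$. By (b), $X$ and $Y$ have the same class. By (a), for all $m\geq0$,
\[
h^0(Y,\OO(m,\ldots,m))=h^0(X,\OO(m,\ldots,m)).
\]
The variety $X$ is normal, and the vectors $e_i-e_j$ with $i,j$ in a common $I_l$ generate a saturated sublattice of $\Z^n$. So $X$ is the toric variety of $P$, and the right side equals $|mP\cap\Z^n|=\dim V_{mP}$.

By projective normality, $H^0(Y,\OO(m,\ldots,m))$ is the product of subspaces $V_1^m\cdots V_s^m$. This product lies in $V_{mP}$ by Theorem~\ref{thrm:cavey}, because lowest-degree terms are multiplicative. The dimensions agree, so the two spaces are equal. Therefore $\HH_P$ is the homogeneous coordinate ring of $Y$ under the Segre embedding. The theorem now follows from (a) and (c).
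\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{Thresholds}

Our construction uses exponentially many markings, and we have no reason to think that the bound $131$ is sharp.

\begin{question}
What is the least $n$ for which $\M_{0,n}/S_n$ is not a Mori dream space? What is the least dimension of a permutohedron whose harmonic algebra is not finitely generated?
\end{question}

\subsection{Graded Ehrhart series of permutohedra}

Theorem~\ref{thrm:universal} produces a quotient of $\HH_{\Perm(\lambda)}$, but it does not compute the Hilbert series. In particular, it does not decide the rationality conjecture \cite[Conjecture 1.1]{RR} for permutohedra. That conjecture holds for slices of cubes \cite{LM}.

\begin{question}
For which $\lambda$ is $E_{\Perm(\lambda)}(t,q)$ rational? For the permutohedra covered by Theorem~\ref{thrm:simplices}, is there a positive formula for the graded $S_n$-character of $V_{\Perm(\lambda)}$?
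\end{question}

\begin{thebibliography}{CCLMZ}

\bibitem[BM]{BM} I.~Barros and S.~Mullane, \emph{The Kodaira classification of the moduli of hyperelliptic curves}, arXiv:2106.13774.

\bibitem[Bra]{Bra} L.~Braun, \emph{The moduli space of stable rational curves with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.

\bibitem[Bri]{Bri} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003).

\bibitem[Can]{Can} \emph{Canonical modules of harmonic algebras}, arXiv:2612.15115.

\bibitem[Cas]{Cas} A.-M.~Castravet, \emph{Mori Dream Spaces and blow-ups}, arXiv:1701.04738.

\bibitem[Cav]{Cav} I.~Cavey, \emph{Graded Ehrhart theory and toric geometry}, arXiv:2508.19176.

\bibitem[CC]{CC} D.~Chen and I.~Coskun, \emph{Towards Mori's program for the moduli space of stable maps}, Amer. J. Math. 133 (2011).

\bibitem[CCLMZ]{CCLMZ} F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no and N.~Zhang, \emph{When are multidegrees positive?}, Adv. Math. 374 (2020).

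\bibitem[CHS]{CHS} I.~Coskun, J.~Harris and J.~Starr, \emph{The ample cone of the Kontsevich moduli space}, Canad. J. Math. 61 (2009).

\bibitem[CLTU]{CLTU} A.-M.~Castravet, A.~Laface, J.~Tevelev and L.~Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. 800 (2023).

\bibitem[CP]{CP} C.~Crowley and E.~Partida, \emph{Graded Ehrhart theory of unimodular zonotopes}, arXiv:2603.07873.

\bibitem[CSW]{CSW} C.~Crowley, C.~Simpson and B.~Wang, \emph{Polymatroid Schubert varieties}, preprint.

\bibitem[CT]{CT} A.-M.~Castravet and J.~Tevelev, \emph{$\M_{0,n}$ is not a Mori dream space}, Duke Math. J. 164 (2015).

\bibitem[DGJ]{DGJ} B.~Doran, N.~Giansiracusa and D.~Jensen, \emph{A simplicial approach to effective divisors in $\M_{0,n}$}, Int. Math. Res. Not. (2017).

\bibitem[FM]{FM} M.~Fedorchuk and A.~Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

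\bibitem[Hel]{Hel} T.~Helgason, \emph{Aspects of the theory of hypermatroids}, Lecture Notes in Math. 411 (1974).

\bibitem[HK]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem[HKL]{HKL} J.~Hausen, S.~Keicher and A.~Laface, \emph{On blowing up the weighted projective plane}, Math. Z. 290 (2018).

\bibitem[Kap]{Kap} M.~Kapranov, \emph{Chow quotients of Grassmannians I}, Adv. Soviet Math. 16 (1993).

\bibitem[Kee]{Kee} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem[KM]{KM} S.~Keel and J.~McKernan, \emph{Contractible extremal rays on $\M_{0,n}$}, Handbook of Moduli, Vol.~II (2013).

\bibitem[KMT]{KMT} M.~Konoike, S.~Miyashita and K.~Tani, \emph{Graded Ehrhart theory for type $A$ alcoved polytopes}, arXiv:2611.35674.

\bibitem[LM]{LM} N.~Libman and W.~Miller, \emph{Graded Ehrhart theory for hypersimplices}, arXiv:2608.27438.

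\bibitem[Mas]{Mas} A.~Massarenti, \emph{Finite generation of Cox rings of Kontsevich spaces of rational quartics}, arXiv:2612.02266.

\bibitem[Moo]{Moo} H.-B.~Moon, \emph{Mori's program for $\M_{0,7}$ with symmetric divisors}, arXiv:1403.7225.

\bibitem[Pos]{Pos} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009).

\bibitem[RR]{RR} V.~Reiner and B.~Rhoades, \emph{Harmonics and graded Ehrhart theory}, arXiv:2407.06511.

\end{thebibliography}

\end{document}
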